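\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\tl}{\tilde\lambda}
\newcommand{\te}{\tilde\eta}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Radiative corrections to deeply virtual Compton scattering
at all kinematic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive in closed form the contribution of each twist-two conformal
operator, with all its total derivatives, to the helicity amplitudes of deeply
virtual Compton scattering. The result is exact in the momentum transfer and
the target mass. It holds for any target spin and to all orders in $\alpha_s$,
up to terms proportional to the $\beta$-function. It yields the one-loop
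corrections to the kinematic power corrections of every twist in the quark,
gluon and gluon transversity channels. At tree level it reproduces the known
twist-six amplitudes.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At large photon virtuality the amplitude of deeply virtual Compton scattering
(DVCS) separates into perturbative coefficient functions and generalized, or
skewed, parton distributions (GPDs) \cite{GPD}. Belitsky, M\"uller,
Niedermeier and Sch\"afer \cite{BMNS} described how conformal symmetry turns
results for deep inelastic scattering (DIS) into the twist-two DVCS amplitude
at next-to-leading order (NLO). They found corrections of typically 20--50\%.
The conformal approach was later carried one order further \cite{KMP}. The
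$\overline{\rm MS}$ coefficient functions are now known at two loops
\cite{NNLO} and, in the non-singlet channels, at three loops \cite{N3LO}.

These results hold at leading power. At present energies one also needs the
kinematic corrections in $t/Q^2$ and $m^2/Q^2$, which come from twist-two
operators and their total derivatives \cite{BM}. The work closest to ours is
that of Braun, Ji and Manashov. They summed these derivatives in the
position-space operator product expansion (OPE) of a general conformal theory
\cite{BJM1}. DVCS amplitudes have been extracted from it at tree level and
through $1/Q^4$, i.e.\ twist six \cite{BJM2,BJM3}. The only one-loop
coefficient functions beyond leading power known to us are those of the
non-singlet twist-three amplitude \cite{KM}. Current analyses therefore combine
NLO at twist two with tree-level power corrections, and gluons enter at leading
power only \cite{He}.

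Here we remove both restrictions, in the twist and in the coupling. We solve the
conformal constraints in momentum space, where the real photon limit can be
taken exactly. Our tools are the Bessel integrals that solve conformal Ward
identities \cite{BMS} and weight-shifting operators \cite{WS}. Off-shell
correlators of two currents and a spinning operator were constructed in
\cite{INT}. Since the conformal OPE is unique, our vector amplitudes must be the
Fourier transform of the expansion in \cite{BJM1}, which we do not use. What is
new is the explicit amplitude (\ref{main}), its transversity counterpart
(\ref{trans}), and the NLO power corrections that follow from them.

As in \cite{BMNS,BJM1}, we drop terms proportional to the $\beta$-function.
They first enter coefficient functions at two loops. At one loop, conformal
symmetry only selects the operator basis, the conformal subtraction (CS)
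scheme. The kinematic part of the amplitude is by definition the contribution
of the twist-two conformal families in this basis.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Helicity amplitudes of virtual Compton scattering.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For the process $\gamma^*(q)\,h(p)\to\gamma(q')\,h(p')$ we put $k=-q'$,
$Q^2=-q^2$ and
\begin{equation}
\Delta=k+q,\quad t=\Delta^2,\quad P=\tfrac12(p+p'),\quad
\sigma=Q^2+t,\quad \tau=t/\sigma .
\end{equation}
We write null vectors as products of spinors, with
$2(\alpha\tilde\beta)\cdot(\alpha'\tilde\beta')
=\langle\alpha\alpha'\rangle[\tilde\beta\tilde\beta']$. In a basis with
$\langle\lambda_1\lambda_2\rangle=[\tl_1\tl_2]=1$ we take
\begin{gather}
k=\lambda_1\tl_1+k^2\lambda_2\tl_2,\qquad
q=\lambda_2\tl_2-Q^2\lambda_1\tl_1,\nonumber\\
\ve=\sqrt2\,\lambda_1\tl_2,\qquad \bar\ve=\sqrt2\,\lambda_2\tl_1,\qquad
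\ve_L=(\lambda_2\tl_2+Q^2\lambda_1\tl_1)/Q .
\end{gather}
DVCS corresponds to $k^2=0$, in units $\sigma=1$. Forward scattering
corresponds to $-k^2=Q^2=1$. Let $T(\ve_q,\ve_k)$ be the Compton tensor
contracted with the polarizations of the photons $q$ and $k$. The amplitudes in
which the photon helicity changes by $h=0,1,2$ units are
\begin{equation}
A_0=T(\bar\ve,\ve),\qquad A_1=T(\ve_L,\ve),\qquad A_2=T(\ve,\ve).
\end{equation}
They are the $\mathcal A^{++}$, $\mathcal A^{0+}$, $\mathcal A^{-+}$ of
\cite{BJM3}. The other three follow from parity.

Let $\cO(v_1,\dots,v_N)$ be the matrix element of a symmetric traceless
conformal operator of spin $N$, contracted with $N$ vectors. Repeated arguments
are written as powers. We define its anomalous dimension by
$\mu^2d\cO/d\mu^2=-\gamma\,\cO$, so that its dimension is $N+2+2\gamma$, and
abbreviate
\begin{equation}
\nu=N+\gamma,\qquad D=N+2\gamma,\qquad \cN=N(N+1).
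\end{equation}
The DIS Wilson coefficients are defined by forward scattering off a massless
target with $p\propto\lambda_2\tl_2$:
\begin{equation}
\label{DIS}
\big\{T(\bar\ve,\ve),\,T(\ve,\bar\ve),\,T(\ve_L,\ve_L)\big\}
=\{c_+,c_-,c_L\}\Big(\frac{\mu^2}{Q^2}\Big)^{\gamma}
\Big(\frac2{Q^2}\Big)^N\cO(k^N).
\end{equation}
In the vector channel $N$ is even, $c_+=c_-=c_1$ belongs to $2xF_1$, and $c_L$
belongs to $F_L=F_2-2xF_1$. In the axial channel $N$ is odd, $c_+=-c_-=c_A$
belongs to $g_1$, and $c_L=0$. Quark operators are normalized so that $c_+=1$
at tree level.

A linear form in $\cO$ is determined by its values on the tensors $z^{\otimes N}$
with null $z=\zeta\tz$. We thus write OPE coefficients as polynomials in $z$,
where $\prod_i(z\cdot v_i)$ stands for $\cO(v_1,\dots,v_N)$. With two further
auxiliary spinors $\eta$, $\te$ we set
\begin{gather}
a_i=\langle\zeta\lambda_i\rangle,\qquad b_i=[\tz\tl_i],\qquad
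e_i=[\te\tl_i],\qquad \Omega=\langle\eta\zeta\rangle[\te\tz],\nonumber\\
X=2z\cdot k,\qquad Y=2z\cdot\Delta,\qquad R=\sqrt2\,z\cdot\ve=a_1b_2 .
\end{gather}

To keep gauge invariance manifest we couple the photons through their
(anti-)self-dual field strengths. For momentum $\sum_ip_i\lambda_i\tl_i$ and
polarization $\alpha\tilde\beta$ these are the symmetrized products
$F^+=\sum_ip_i[\tl_i\tilde\beta]\,\lambda_i\alpha$ and
$F^-=\sum_ip_i\langle\lambda_i\alpha\rangle\,\tl_i\tilde\beta$. A function
$\cP$ that is quadratic in $\eta$ and in $\te$ defines a conserved tensor
$T=-\frac12\cP$ through $\eta\eta\to F^+(k)$, $\te\te\to F^-(q)$.

In DVCS $F^+=\sqrt2\lambda_1\lambda_1$, so we may put $\eta=\lambda_1$. Then
\begin{equation}
\label{onshellkin}
X=a_1b_1,\qquad Y=a_2b_2+\tau X,\qquad \Omega=Xe_2-Re_1,
\end{equation}
and $\cP=\cP_{11}e_1^2+\cP_{12}e_1e_2+\cP_{22}e_2^2$ gives
\begin{equation}
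\label{proj}
A_0=Q^2\cP_{22},\qquad A_1=-Q\,\cP_{12}/\sqrt2,\qquad A_2=\cP_{11}.
\end{equation}
In the forward case take $z=\lambda_2\tl_2$, $\mu=1$ and $C=2(\eta\te)\cdot k$.
Then $\Omega+C=\langle\eta\lambda_1\rangle[\te\tl_1]$, and Eq.~(\ref{DIS}) reads
\begin{equation}
\label{Pfwd}
\cP=c_+\Omega^2+2c_L\,\Omega(\Omega+C)+c_-(\Omega+C)^2 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conformal symmetry beyond leading twist.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our main result is that $\cO$ and all its descendants contribute
\begin{equation}
\label{main}
A_h=n_h\,\cC(\nu)\Big(\frac{\mu^2}{\sigma}\Big)^{\gamma}
\sum_{l=0}^{N-h}\sum_{m=0}^\infty
\frac{(-1)^l\,\tau^m\,(\gamma)_{l+m}}{m!\,(2\gamma)_l\,(D+1)_{l+m}}\,
K^{(h)}_{lm}\,M^{(h)}_l .
\end{equation}
Here $(x)_n$ is the Pochhammer symbol, $n_0=Q^2/\sigma$, $n_1=-Q/2$,
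$n_2=\sigma/2$, and
\begin{equation}
\cC(\nu)=\frac{\Gamma(2\nu+2)}{\Gamma(\nu+1)\Gamma(\nu+2)},\qquad
M^{(h)}_l=\Big(\frac2\sigma\Big)^N
\frac{N!\;\cO(k^{N-h-l},\Delta^l,\ve^h)}{l!\,(N-h-l)!}.
\end{equation}
With $x=\gamma+l+m$ the kernels are
\begin{align}
K^{(2)}_{lm}&=w_2(1+\gamma)_l(\nu)_m,\nonumber\\
K^{(1)}_{lm}&=2w_2(x+1)(1+\gamma)_l(\nu)_m-w_1(\gamma)_l(\nu)_{m+1},
\label{K}\\
K^{(0)}_{lm}&=w_2\,x(x+1)(1+\gamma)_l(\nu)_m-w_1(x+1)(\gamma)_l(\nu)_{m+1}
+w_0(\gamma-1)_l(\nu)_{m+2}.\nonumber
\end{align}
The weights in the vector channel are
\begin{align}
w_0=w_2&=\frac1{(D+1)(D+2)}
\Big[c_1+\frac{2(1+\gamma)(\nu+1)}{N(N-1)}(c_1+c_L)\Big],\nonumber\\
w_1&=\frac{2(\nu+1)}{(D+1)(D+2)}
\Big[\frac{c_L}\nu+\frac{2(1+\gamma)}{N(N-1)}(c_1+c_L)\Big],
\label{wV}
\end{align}
and in the axial channel
\begin{equation}
\label{wA}
w_0=-w_2=\frac{c_A}{N(D+1)},\qquad w_1=0 .
\end{equation}
Every term of (\ref{main}) is regular at $\gamma=0$, because the zero of
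$(2\gamma)_l$ cancels against that of $(\gamma)_{l+m}$. In the singlet sector
the formula applies to each eigenvector of the mixing matrix. Equivalently,
$\gamma$ is a matrix and the $c$'s are row vectors standing to its left.

The derivation rests on the following fact \cite{FGG}. If a conformal family
has no null descendant, as is the case for $\gamma>0$, then the OPE coefficient
of the primary operator determines those of all descendants. It therefore
suffices to construct a covariant, conserved coefficient that is a power series
in $\Delta$ and has the right value at $\Delta=0$. We do so for generic
$\gamma>1$ and continue analytically. For an exactly conserved operator the
limit $\gamma\to0$ applies, since its null descendants vanish.

\paragraph{Scalar currents.}
Let $S_n(k,q,z)$ be the OPE coefficient \cite{FGG} of a family with spin $n$
and dimension $n+2+2\gamma$ in the product of two scalar operators of dimension
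three. It is homogeneous of degree $-n-2\gamma$ in the momenta. It is
annihilated by the special conformal generator
$\sum_{p=k,q}[p^\mu\partial_p^2-2(p\cdot\partial_p+1)\partial_p^\mu]$. In the
variables $k^2,q^2,t,X,Y$ the components of this identity along $k^\mu$ and
$z^\mu$ are
\begin{gather}
k^2\partial_{k^2}^2S_n+\big[2k^2\partial_{k^2}+2q^2\partial_{q^2}+t\partial_t
+1+(X-Y)\partial_X\big]\partial_tS_n=0,\label{Wk}\\
\partial_X(E+X\partial_Y)S_n=(n+2\gamma)\,\partial_YS_n,\label{Wz}
\end{gather}
where $E=X\partial_X+2k^2\partial_{k^2}+(t+k^2-q^2)\partial_t$.

Put $S_n=\sum_lY^lS_{n,l}$ and $S_{n,0}=X^nf$. By homogeneity, Eq.~(\ref{Wk})
and its partner with $k\leftrightarrow q$ reduce at $Y=0$ to
\begin{equation}
\label{Bessel}
k^2\partial_{k^2}^2f=q^2\partial_{q^2}^2f
=\big[t\partial_t^2+(n+2\gamma+1)\partial_t\big]f .
\end{equation}
At $t=0$ the first equality is a hypergeometric equation in $k^2/q^2$. Its
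exponents at $k^2=q^2$ are $0$ and $-2n-2\gamma-1$, so it has a single regular
solution. The second equality then fixes all powers of $t$. Hence, up to
normalization,
\begin{equation}
\label{seed}
f=\int_0^\infty d\rho\,\rho^{\,n+\gamma-1}\phi(-k^2\rho)\,\phi(-q^2\rho)
\sum_{i=0}^\infty\frac{(-t\rho)^i}{i!\,\Gamma(n+2\gamma+1+i)},
\end{equation}
with $\phi(x)=2\sqrt x\,K_1(2\sqrt x)$. This solves (\ref{Bessel}) because
$x\phi''=\phi$. The dependence on $Y$ follows from (\ref{Wz}):
\begin{equation}
\label{rec}
(l+1)(2\gamma+l)\,S_{n,l+1}=\partial_XE\,S_{n,l}.
\end{equation}

Since $\phi=1+x\ln x+O(x)$, near the mass shell we have
$S_n=S_n^{(0)}-k^2\ln(-k^2)\,S_n^{(1)}+O(k^2)$. We claim that for $j=0,1$
\begin{gather}
S_n^{(j)}=\frac{\Gamma(s)}{\Gamma(\gamma-j)}\int_0^1du\,u^{\gamma-j-1}
\Big(\frac{\bar u}{\Xi}\Big)^{s}\pi_n^{(j)},\qquad s=n+\gamma+j,
\label{onshell}\\
\pi_n^{(j)}=\sum_{l=0}^n\binom nl\frac{(1+\gamma-j)_l}{(2\gamma)_l}\,
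X^{n-l}(-uY)^l,\qquad \bar u=1-u,\quad \Xi=\sigma-ut.\nonumber
\end{gather}
At $Y=0$, the integral
$\int_0^\infty d\rho\,\rho^{s-1}\phi(\rho)=\Gamma(s)\Gamma(s+1)$ turns
(\ref{seed}) into
\[
\frac{\Gamma(s)\Gamma(s+1)}{\Gamma(n+2\gamma+1)}\,Q^{-2s}\,
{}_2F_1\big(s,s+1;n+2\gamma+1;-t/Q^2\big).
\]
Pfaff's transformation and Euler's integral bring this to the form
(\ref{onshell}). On the coefficient of $Y^l$ the operator $E$ acts as
$2j+n-l+\sigma\bar u\,\partial_\Xi$. Now
\[
\sigma\bar u\,\partial_\Xi(\bar u/\Xi)^s
=-(s+u\bar u\,\partial_u)(\bar u/\Xi)^s .
\]
After an integration by parts, $E$ multiplies the integrand by
$-(1+\gamma-j+l)\,u$. Thus (\ref{onshell}) obeys (\ref{rec}), which proves the
claim.

\paragraph{Vector currents.}
In position space an OPE coefficient is a covariant three-point kernel. The
third point carries the spin of the operator and four minus its dimension. The
separation of two points, contracted with an undotted spinor at one and a dotted
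spinor at the other, is itself covariant. It has spin $\frac12$ and dimension
$-\frac12$ at both ends, so multiplication by it maps covariant kernels to
covariant kernels \cite{WS}. In momentum space these factors become the
commuting derivatives
\begin{equation}
W=(\eta\te)\cdot(\partial_k-\partial_q),\qquad
U=(\eta\tz)\cdot\partial_k,\qquad V=(\zeta\te)\cdot\partial_q .
\end{equation}
The three functions
\begin{equation}
\cT_0=W^2S_N,\qquad \cT_1=-WVU\,S_{N-1},\qquad \cT_2=V^2U^2S_{N-2}
\end{equation}
have the quantum numbers required for $\cO$ at the third point. At the photon
points they have dimension two and spins $(1,0)$ and $(0,1)$. The field
strengths $F^\pm$ are primary fields of dimension two. Each $\cT_i$, used as
$\cP$, therefore gives a covariant and conserved coefficient, and it is a power
series in $\Delta$.

\paragraph{The real photon limit.}
For $\eta=\lambda_1$ the derivatives $W$, $U$, $V$ are tangent to the cone
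$k^2=0$. Only $S_n^{(0)}$ then survives the limit. On its integrand
\[
U=b_2\bar u\,\partial_\Xi,\qquad V=(\Xi a_1e_1-ua_2e_2)\,\partial_\Xi,\qquad
W=e_2\partial_\Xi+\Omega\,\partial_X .
\]
The coefficients of $\partial_\Xi$ are the scalar products
$2\bar u(\eta\tz)\cdot\Delta$, $2(\zeta\te)\cdot(k-u\Delta)$ and
$2(\eta\te)\cdot\Delta$. If we apply first $U$, then $V$, then $W$, they behave
as constants, except that $Vb_2=-\Omega$. With $Z=X-uY$ and $e=e_2/\Xi$,
Eq.~(\ref{onshellkin}) gives
$b_2(\Xi a_1e_1-ua_2e_2)=\Xi\,(Ze-\Omega)$. Writing $\pi_n=\pi_n^{(0)}$ and
using $\partial_X\pi_n=n\pi_{n-1}$, we find
\begin{equation}
\label{Ti}
\cT_i=\frac{\Gamma(\nu)}{\Gamma(\gamma)}\int_0^1du\,u^{\gamma-1}
\Big(\frac{\bar u}\Xi\Big)^\nu G_i,
\end{equation}
where
\begin{align*}
G_0&=\nu(\nu+1)e^2\pi_N-2\nu Ne\Omega\,\pi_{N-1}+N(N-1)\Omega^2\pi_{N-2},\\
G_1&=\nu e\big[(\nu+1)Ze-\nu\Omega\big]\pi_{N-1}
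-(N-1)\Omega\big[\nu Ze-(\nu-1)\Omega\big]\pi_{N-2},\\
G_2&=\big[\nu(\nu+1)Z^2e^2-2\nu(\nu-1)Ze\Omega
+(\nu-1)(\nu-2)\Omega^2\big]\pi_{N-2}.
\end{align*}
A comparison of powers of $Y$ shows that
\[
nZ\,\pi^{(j)}_{n-1}=(n+\gamma+j-1)\,\pi_n^{(j)}-(\gamma+j-1)\,\pi_n^{(j+1)} .
\]
This removes $Z$ and brings all three $G_i$ to the common form
\begin{align}
G[w]={}&\nu(\nu+1)e^2\big(w_2\pi_N^{(0)}-w_1\pi_N^{(1)}+w_0\pi_N^{(2)}\big)
\nonumber\\
&-\nu Ne\Omega\big(2w_2\pi_{N-1}^{(0)}-w_1\pi_{N-1}^{(1)}\big)
+N(N-1)\Omega^2w_2\pi_{N-2}^{(0)} .
\label{Gw}
\end{align}
For $i=0,1,2$ the vectors $(w_2,w_1,w_0)$ are
\begin{equation}
\label{wi}
(1,0,0),\quad \frac{(\nu-1,\ \gamma-1,\ 0)}N,\quad
\frac{\big((\nu-1)(\nu-2),\ 2(\gamma-1)(\nu-1),\ \gamma(\gamma-1)\big)}{N(N-1)}.
\end{equation}
They are linearly independent, so every $w$ arises from one combination of the
$\cT_i$.

\paragraph{The forward limit.}
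It remains to express $w$ through the DIS coefficients. Start from $q=-k$, and
shift $k$ by $\alpha\,\eta\tz$ and $q$ by $\alpha'\zeta\te$. This keeps $X$
fixed and $Y=0$, so that (\ref{seed}) is all we need. The virtualities change by
$\alpha B$ and $-\alpha'B'$, and $t=-\alpha\alpha'\Omega$. Here
$B=2(\eta\tz)\cdot k$ and $B'=2(\zeta\te)\cdot k$, with $BB'=XC-k^2\Omega$ by the
Schouten identity. We use $\phi''=\phi/x$ and the standard integrals
\[
\int_0^\infty\! d\rho\,\rho^{\nu-1}\phi^2
=\frac{\nu+1}\nu\int_0^\infty\! d\rho\,\rho^{\nu}\phi'^2
=\frac{\Gamma(\nu)\Gamma(\nu+1)}{\cC(\nu)}\equiv J\,\Gamma(D+1).
\]
With $r=D\nu/(\nu+1)$ we obtain at $\Delta=0$
\begin{align*}
S_N&=JX^NQ^{-2\nu},\\
VUS_{N-1}&=JX^{N-1}Q^{-2\nu}\big[\Omega-rBB'/Q^2\big],\\
V^2U^2S_{N-2}&=JX^{N-2}Q^{-2\nu}
\big[2\Omega^2-4r\,\Omega BB'/Q^2+D(D-1)(BB'/Q^2)^2\big].
\end{align*}
The derivative $W$ acts at fixed $\Delta$, with $WX=\Omega$, $WQ^2=-C$ and
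$WC=0$. At $X=Q=1$ we compare with (\ref{Pfwd}) and read off
\begin{equation}
\label{table}
\begin{array}{c|ccc}
 & c_+ & 2c_L & c_-\\ \hline
\cT_0/J&\gamma(\gamma+1)&-2\nu(1+\gamma)&\nu(\nu+1)\\
\cT_1/J&1+\gamma&-\nu-(2+\gamma)r&D\nu\\
\cT_2/J&2&-4r&D(D-1)
\end{array}
\end{equation}
The linear map that takes the vectors (\ref{wi}) to the rows of (\ref{table}) is
\begin{align}
c_+&=\gamma(\gamma+1)w_2-\nu(\gamma+1)w_1+\nu(\nu+1)w_0,\nonumber\\
c_-&=\nu(\nu+1)w_2-\nu(\gamma+1)w_1+\gamma(\gamma+1)w_0,\label{cw}\\
c_L&=\frac{\nu N(N-1)}{2(\nu+1)}\,w_1-\nu(1+\gamma)(w_2-w_1+w_0).\nonumber
\end{align}
Because $N(N-1)+2(1+\gamma)(2\nu+1)=(D+1)(D+2)$, it is inverted by (\ref{wV})
and (\ref{wA}).

There are no further forward structures. Under the little group of $q$ the two
polarization vectors combine to spins $0,1,2$, and $\cO$ contains each of these
spins at most once. So $c_+,c_-,c_L$ fix the coefficient at $\Delta=0$
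completely. For $N=1$ there are two structures and $\cT_2$ is absent. In that
case $w=(1,2,1)$ drops out of both (\ref{Gw}) and (\ref{cw}), and (\ref{wA})
remains valid.

Let $\langle\cdots\rangle_{b,s}$ be the average over $0<u<1$ with weight
$u^{b-1}\bar u^{s}$. Its moments are $\langle u^n\rangle_{b,s}=(b)_n/(b+s+1)_n$,
and they also define its analytic continuation. Dividing (\ref{Ti}) by $J$, we
conclude that the DVCS coefficient at $\mu^2=\sigma=1$ is
\begin{equation}
\label{closed}
\cP=\cC(\nu)\,\big\langle(1-u\tau)^{-\nu}\,G[w]\big\rangle_{\gamma,\nu}.
\end{equation}
Now insert $\Omega=Xe_2-Re_1$, project with (\ref{proj}), and collect the terms
$Y^l\tau^m$. The terms with the same $w_i$ combine through
$x=(\nu+m)-(N-l)$, which gives (\ref{K}). Restoring $\sigma$ and $\mu$ by
dimensional analysis completes the derivation of (\ref{main}).

For fixed $N$ the series (\ref{main}) converges for $|\tau|<1$, which in the
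physical region means $-t<Q^2/2$. The integral (\ref{closed}) extends it to all
$-t<Q^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Gluon transversity.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

At order $\alpha_s$ the remaining chiral-even twist-two operators appear
\cite{Trans}. They have Lorentz spins $(\frac N2\pm1,\frac N2\mp1)$ with even
$N$. Of the little group spins $0,1,2$ they contain only $2$, so each has a
single forward structure. The same construction gives the covariant
coefficients
\begin{equation}
\big[(\zeta\te')\cdot\partial_k\big]^2V^2S_{N-2},\qquad
\big[(\eta'\tz)\cdot\partial_q\big]^2U^2S_{N-2},
\end{equation}
to be contracted with $F^-(k)F^-(q)$ and $F^+(k)F^+(q)$, respectively. A
monomial in $a_i$, $b_i$ now stands for the operator contracted with the
corresponding spinors $\lambda_i$, $\tl_i$.

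Starting from $\Delta=0$, these derivatives leave $t=0$ and act only on the two
functions $\phi$ in (\ref{seed}). The forward double-flip amplitudes are then
$D(D-1)J$ times $a_1^4X^{N-2}$ and $b_1^4X^{N-2}$, respectively. We normalize
this factor to the forward Wilson coefficient $c_T$.

In the first structure $F^-(k)=-\sqrt2\,k^2\tl_2\tl_2$ vanishes on shell. The
two $k$-derivatives of $-k^2\ln(-k^2)$ produce the pole $-a_1^2/k^2$, so the
limit is finite and is given by $a_1^2V^2S^{(1)}_{N-2}$. In the second structure
all derivatives are tangent to the cone. From (\ref{onshell}), with
$\Xi=1-u\tau$ and $e_i'=\langle\eta'\lambda_i\rangle$, we get
\begin{align}
\cP&=c_T\,\cC(\nu)\,a_1^2\,\big\langle\Xi^{-\nu-1}
(\Xi a_1e_1-ua_2e_2)^2\,\pi^{(1)}_{N-2}\big\rangle_{\gamma-1,\nu-1},\nonumber\\
\cP'&=c_T\,\cC(\nu)\,\frac{\nu(\nu+1)}{D(D-1)}\,b_2^2\,\big\langle\Xi^{-\nu-2}
(\Xi b_1e'_1-ub_2e'_2)^2\,\pi^{(0)}_{N-2}\big\rangle_{\gamma,\nu}.
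\label{trans}
\end{align}
The amplitudes follow from (\ref{proj}), with $A_0$ and $A_2$ interchanged for
$\cP'$. Since $c_T=O(\alpha_s)$, the NLO result is the limit $\gamma\to0$, which
is finite term by term. The leading term $A_2=c_T\,\cC(N)\,a_1^4X^{N-2}$ is the
twist-two amplitude of \cite{Trans}, and it fixes the normalization. At order
$1/Q$ transversity enters $A_1$, and at order $1/Q^2$ it enters $A_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Power corrections at next-to-leading order.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The components $M_l^{(h)}$ are determined by twist-two GPDs. For a spinless
target and null $v$ write
\begin{equation}
\cO(v^N)=(\Delta\cdot v)^Nf_N(\omega),\qquad
\omega=-\frac{P\cdot v}{\Delta\cdot v}.
\end{equation}
At $v=k$ we have $\omega=1/(2\xi)$, with the skewness $\xi$ of \cite{BJM3}. Up
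to normalization, the polynomial $f_N$ is $(2\xi)^{-N}$ times the conformal GPD
moment in the CS scheme. One index of a traceless tensor of rank $n$ is
contracted with $\Delta$ by the operator
$n^{-2}\Delta_\mu[(1+v\cdot\partial_v)\partial_v^\mu-\frac12v^\mu\partial_v^2]$
\cite{BT}. Since $P\cdot\Delta=0$, it maps
\[
(\Delta\cdot v)^nF\ \mapsto\ \frac{\sigma(\Delta\cdot v)^{n-1}}{2n^2}
\big[\cL+n(n+1)\tau\big]F,\qquad
\cL=\frac1\sigma\,\partial_\omega|P_\perp|^2\partial_\omega,
\]
where $|P_\perp|^2=-P^2-t\omega^2$. Contractions with $\ve$ are derivatives
along the null line through $k$ in the direction $\ve$. Hence
\begin{equation}
\label{M}
M_l^{(h)}=\frac{(N-l)!}{l!\,N!}
\Big(\!-\frac{2P\cdot\ve}\sigma\,\partial_\omega\Big)^{h}
\prod_{n=N-l+1}^{N}\big[\cL+n(n+1)\tau\big]\,f_N .
\end{equation}
For the nucleon there are also terms
$(\mathcal V\cdot v)(\Delta\cdot v)^{N-1}F'(\omega)$ with a Dirac bilinear
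$\mathcal V$. The part of $\mathcal V$ along $\Delta$ is of the spinless type.
For the orthogonal part the term equals
$-\mathcal V\cdot\partial_P\,[(\Delta\cdot v)^NF(\omega)]$ with the function
$F$ held fixed. By linearity one applies the same derivative to (\ref{M}).

As an illustration we give (\ref{main}) through twist four, still to all orders
in $\alpha_s$. Let $\hat f=\cC(\nu)(\mu^2/\sigma)^\gamma f_N$ and
\begin{equation}
b=-\tfrac12K^{(1)}_{00}=\frac{(1+\gamma)\,c_++(\nu+1)\,c_L}{N(D+1)} .
\end{equation}
Eqs.~(\ref{K}) and (\ref{cw}) imply $K^{(0)}_{01}=(\nu+2)c_+-2Nb$ and
$K^{(0)}_{10}=(\gamma-1)c_+-2(1+2\gamma)b$. Therefore
\begin{align}
A_0&=\Big\{(1-\tau)c_++\gamma\tau\,\frac{(\nu+2)c_+-2Nb}{D+1}
+\frac{(1-\gamma)c_++2(1+2\gamma)b}{2N(D+1)}\,(\cL+\cN\tau)\Big\}\hat f,
\nonumber\\
A_1&=-\frac{2Q}\sigma\,(P\cdot\ve)\,b\,\partial_\omega\hat f,\qquad
A_2=\frac2\sigma\,(P\cdot\ve)^2\,w_2\,\partial_\omega^2\hat f .
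\label{tw4}
\end{align}
The leading term $c_+\hat f$ is the twist-two conformal OPE of \cite{BMNS,KMP}.
The coefficient $c_L$ decouples from DVCS at leading power, but it enters the
power corrections to all three amplitudes.

Any coefficient in (\ref{main}) has the form $c_+F(\gamma)+c_LF_L(\gamma)$ with
explicit $F$ and $F_L$. For each flavour, the NLO coefficient of the quark
($i=q$) or gluon ($i=G$) operator is thus $e_q^2$ times
\begin{equation}
\label{NLO}
\delta_{iq}F(0)+\frac{\alpha_s}{2\pi}
\big[c_+^iF(0)+c_L^iF_L(0)+\gamma^iF'(0)\big].
\end{equation}
We normalize the operators to the Mellin moments of $q+\bar q$ and of the gluon
density. With the harmonic sums $H_k=\sum_{n=1}^Nn^{-k}$, the one-loop DIS input
\cite{DIS} is
\begin{align*}
\gamma^q&=C_F\Big[2H_1-\frac32-\frac1\cN\Big],\qquad
\gamma^G_V=-\frac{\cN+2}{\cN(N+2)},\qquad \gamma^G_A=-\frac{N-1}\cN,\\
c_1^q&=c_A^q+\frac{C_F}\cN=C_F\Big[H_1^2-H_2+\Big(\frac32-\frac1\cN\Big)H_1
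+\frac3{2N}+\frac1{N^2}-\frac92\Big],\\
c_1^G&=\frac1{N^2}+\gamma_V^G(1+H_1),\qquad
c_A^G=\gamma_A^G\Big(1+H_1-\frac1N\Big),\\
c_L^q&=\frac{2C_F}{N+1},\qquad c_L^G=\frac4{(N+1)(N+2)} .
\end{align*}
For example, the twist-three coefficient $b\,\cC(\nu)(\mu^2/\sigma)^\gamma$
becomes
\begin{equation}
\label{tw3}
\frac{\cC(N)}\cN\Big\{\delta_{iq}+\frac{\alpha_s}{2\pi}\Big[c_+^i+(N+1)c_L^i
+\gamma^i\Big(L_N+\frac{N-1}{N+1}\Big)\Big]\Big\},
\end{equation}
with $L_N=\ln(\mu^2/\sigma)+2\psi(2N+2)-\psi(N+1)-\psi(N+2)$.

As at twist two, the sum over $N$ has to be continued to $|\xi|<1$. What matters
for this is the behaviour at large $N$. There $w_i=O(c/N^2)$, with $c$ the
largest Wilson coefficient, so that $K^{(h)}_{lm}=O(c\,N^{m-h})$. The factor
$1/(D+1)_{l+m}$ is $O(N^{-l-m})$, and the coefficient of $\cL^n$ in (\ref{M}) is
$O(N^{l-2n})$. A derivative in $\gamma$ does not raise these powers, and $L_N$
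is bounded. At NLO the coefficient of $\partial_\omega^h\cL^n\,\cC(N)f_N$ is
therefore
\begin{equation}
O\big(N^{-h-2n}\ln^2N\big)
\end{equation}
at every order in $\tau$. No power correction in (\ref{main}) grows faster with
$N$ than the twist-two coefficient. Each consists of the twist-two building
blocks times rational functions of $N$. The Mellin--Barnes representation
\cite{MS,KMP} thus applies order by order in $1/\sigma$, with finitely many low
spins added separately.

We close with two checks. The first is the tree level, $\gamma=c_L=0$ and
$c_+=1$. Here $w_2=w\equiv(\cN+2)/[\cN(\cN-2)]$ in the vector channel and
$w_2=-1/\cN$ in the axial one. With $\ell=\tau+\cL/\cN$ and $N\ge2$,
Eq.~(\ref{main}) gives through twist six
\begin{align}
A_0&=\Big[1-\tau+\frac{\cN+2}{2\cN}\,\ell
+w_2\,\ell\Big(\tau+\frac{3\cL}{\cN-2}\Big)\Big]\hat f,\label{tree}\\
A_1&=-\frac{2Q}\sigma(P\cdot\ve)\,\partial_\omega
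\Big[\frac1\cN+w_2\ell\Big]\hat f,\qquad
A_2=\frac{2w_2}\sigma(P\cdot\ve)^2\partial_\omega^2
\Big[1-\frac\ell2\Big]\hat f.\nonumber
\end{align}
The coefficient functions in Eq.~(25) of \cite{BJM3} have the moments
$[T]=2\int_0^1dz\,z\bar z\,C^{3/2}_{N-1}(2z-1)\,T(z)$ listed below. They follow
from $[T_0]=1$ and the Gegenbauer equation, $\cN[T]=-[(z\bar zT)'']$:
\begin{gather*}
[T_{10}]=-\frac1\cN,\quad [T_1]=-\frac1{\cN-2},\quad
[T_{00}]=\frac2{\cN(\cN-2)},\quad [T_{11}]=-w,\\
[T_V]=\frac w\cN,\quad [T_A]=\frac1{\cN^2},\quad
[T_2]=-\frac{\cN+2}{2\cN^2},\quad [T_3]=-\frac{6w}{\cN(\cN-2)} .
\end{gather*}
In that paper $\hat t=-2\tau$, $|\hat P_\perp|^2=-2|P_\perp|^2/\sigma$ and
$D_\xi=\partial_\omega$. Using
$\partial_\omega^2|P_\perp|^4\partial_\omega^2=\sigma^2\cL(\cL+2\tau)$, one finds
that (\ref{tree}) coincides with its $E$ and $\widetilde E$ terms, which are of
the spinless type, in all three amplitudes.

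The second check tests the terms with $c_L$. A free massless scalar parton has
$c_L=1$, $c_+=\gamma=0$ and
$\hat f=-2(2N+1)P_N(y)/(N+1)$, where $P_N$ is a Legendre polynomial and
$y=1/\xi$. Only $l=m=0$ contributes, so $A_1$ and $A_2$ in (\ref{tw4}) are
exact, with $b=1/N$ and $w_2=2/[N(\cN-2)]$. For $|y|<1$ the sums over even
$N\ge2$ are
\[
\sum_N\frac{2N+1}{\cN}P_N'=\frac y{1-y^2},\qquad
\sum_N\frac{2N+1}{\cN(\cN-2)}P_N''=\frac1{2(1-y^2)} .
\]
They give
\[
A_1=\frac{8Q\,(P\cdot\ve)\,y}{\sigma(1-y^2)},\qquad
A_2=-\frac{16(P\cdot\ve)^2}{\sigma(1-y^2)} .
\]
These are the Born amplitudes of scalar electrodynamics for arbitrary $t/Q^2$.

We have not established agreement between the non-singlet part of (\ref{tw3})
and the result of \cite{KM}. The latter is written in the $\overline{\rm MS}$
scheme in terms of twist-three distributions, and a comparison requires
converting both the operator basis and the $\gamma_5$ prescription. We also do
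not claim that the twist expansion converges after the sum over $N$. Genuine
higher-twist operators, their mixing with descendants induced by the running
coupling, and long-distance contributions from the real photon \cite{SS} lie
outside the kinematic approximation. Within it, Eqs.~(\ref{main}),
(\ref{trans}) and (\ref{NLO}) give the complete one-loop coefficient functions
at every twist.

\end{document}
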